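\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\nab}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\LL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\B}{\mathcal B}
\newcommand{\bb}{\mathfrak b}
\newcommand{\mm}{\mathsf m}
\newcommand{\V}{\mathbf V}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Global regularity for hyperbolic liquid crystals in $H^s$]{Global regularity for 3-D Ericksen--Leslie's hyperbolic liquid crystal model without kinematic transport for small data in $H^s$, $s>4/3$}
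\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hyperbolic liquid crystal, low regularity, null forms, interaction Morawetz estimate}

\begin{abstract}
We study the undamped hyperbolic Ericksen--Leslie system in three dimensions, for the whole range of Leslie coefficients treated by Huang, Jiang, Luo and Zhao. We prove global existence, regularity and time-uniform Sobolev bounds when $(u,\nabla d,\dot d)$ is initially small in $H^s$ for some $s>4/3$. No weights or vector fields are needed, and the initial velocity and director gradient may be unbounded. The proof combines an interaction Morawetz estimate for angularly separated waves with a quartic normal form.
\end{abstract}
\maketitle

\section{Introduction}

The theory of Ericksen \cite{Er} and Leslie \cite{Le} describes a nematic liquid crystal by a velocity $u\in\R^3$ and a director $d\in\mathbb S^2$. When the inertia of the director is kept, $d$ is a wave map carried by the flow. We consider the case where the kinematic transport, and with it the damping of $d$, is absent:
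\begin{equation}\label{EL}
\left\{\begin{aligned}
&\p_tu+u\cdot\nab u+\nab p=\tfrac{\nu_4}2\Delta u-\dv(\nab d\odot\nab d)+\dv\sigma,\qquad \dv u=0,\\
&\ddot d-\Delta d=(|\nab d|^2-|\dot d|^2)d
\end{aligned}\right.
\end{equation}
on $\R^3\times\R^+$. The dot stands for $D_t=\p_t+u\cdot\nab$, $(\nab d\odot\nab d)_{ij}=\p_id\cdot\p_jd$, and
\[
\sigma_{ji}=\nu_1d_kd_lA_{kl}d_id_j+\nu_5(d_jd_kA_{ki}+d_id_kA_{kj}),\qquad A=\tfrac12(\nab u+\nab^\top u).
\]
As in \cite{HJLZ}, we assume
\begin{equation}\label{coef}
\nu_4>0,\qquad \nu_4+\nu_5>0,\qquad \nu_1+2(\nu_4+\nu_5)>0.
\end{equation}

\subsection{Historical remarks}
Jiang and Luo \cite{JL} constructed local classical solutions of the general hyperbolic model, and small global ones in the presence of damping. Without damping, Cai and Wang \cite{CW} proved global existence for $\nu_1=\nu_5=0$ when at least nine translation, rotation and dilation derivatives of the data are small. The work closest to ours is that of Huang, Jiang, Luo and Zhao \cite{HJLZ}. It covers \eqref{coef} for data that are small in $H^{60}$ and have small derivatives along up to six vector fields. In two dimensions there is the almost global result \cite{HJZ}. These undamped results rest on pointwise decay, so they need data that are both smooth and localized.

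Our method has other sources. The model for our bilinear bound is the null form estimate of Klainerman and Machedon \cite{KM}; see \cite{KRT} for a physical space proof. Interaction Morawetz functionals were introduced in \cite{CKSTT} and used for bilinear estimates in \cite{PV}. Ifrim and Tataru \cite{IT1,IT2} treat non-localized data by propagating energy bounds and translated bilinear bounds in one bootstrap under a frequency envelope \cite{Tao}, and we follow that scheme. We also use normal forms \cite{Sh}, angular Whitney decompositions \cite{TVV} and localization to frequency cubes \cite{KT}.

\subsection{The main theorem}
Write $\V=(u,\nab d,\dot d)$ and $\vec i=(1,0,0)$.

\begin{theorem}\label{main}
Assume \eqref{coef}, and let $4/3<s\le k$ be real numbers. There is $\ep_0>0$, depending on $s,k,\nu_1,\nu_4,\nu_5$, with the following property. Suppose that $\dv u_0=0$, $|d_0|=1$, $d_0-\vec i\in L^6$, $d_0\cdot d_1=0$, and
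\[
\V_0=(u_0,\nab d_0,d_1)\in H^k(\R^3),\qquad \|\V_0\|_{H^s}\le\ep_0 .
\]
Then \eqref{EL} has a global solution with $(u,d,\dot d)(0)=(u_0,d_0,d_1)$ and $\V\in C([0,\infty);H^k)$, and
\begin{gather*}
\sup_{t\ge0}\|\V(t)\|_{H^k}+\|\nab u\|_{L^2(\R^+;H^k)}\lesssim\|\V_0\|_{H^k},\\
\|(\nab d,\dot d)\|_{L^4(\R^+;L^\infty)}+\|u\|_{L^2(\R^+;L^\infty)}\lesssim\|\V_0\|_{H^s}.
\end{gather*}
The solution is smooth if $\V_0\in H^\infty$. It is unique among the solutions with $\V\in C_tH^s$ and $\nab u\in L^2_{loc}H^s$ that satisfy
\begin{equation}\label{class}
\nab u\in L^1_{loc}L^\infty,\qquad \Pi\in L^2_{loc},
\end{equation}
where $\Pi(t)$ is the norm of multiplication by $(\nab d,\dot d)(t)$ on $H^{1/2}$. For $s>3/2$, \eqref{class} holds automatically.
\end{theorem}

\begin{remark}
(i) With $s=k=60$ we obtain the global solution and the uniform $H^{60}$ bound of \cite{HJLZ} without any hypothesis on vector fields. We do not estimate the vector field norms.

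(ii) The range of $s$ extends below $3/2$, where $H^s$ is no longer an algebra and the energy method does not give even local solutions.

(iii) We do not claim that $4/3$ is optimal. If one drops the fluid inertia and the terms $a,b_2,N$ from \eqref{sys} below, the resulting system is invariant under $(u,\phi)\mapsto(u,\la^{-1/2}\phi)(\la t,\la x)$. This suggests the threshold $s=1$. The range $1\le s\le4/3$ is left open here.
\end{remark}

\subsection{Main ideas}
Non-localized data have no uniform decay rate, and the $L^2_tL^\infty_x$ Strichartz estimate fails in three dimensions. So we do not try to put $\nab u$ in $L^1_tL^\infty_x$ globally in time. Instead we measure how long two director waves with different directions stay close to each other.

The main part of $u$ is a heat potential of a null form in $d$, and $u\cdot\nab$ supplies a second null form because $\dv u=0$. The energy estimate thus leads to quartic integrals whose symbols vanish to second order on parallel waves. If the four waves form two angularly separated pairs, the bilinear bound applies twice. If one pair is much more nearly parallel than the other, the interaction is not resonant and we integrate by parts in time.

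The bilinear bound itself comes from an interaction Morawetz functional for each pair of angular sectors. The flow moves energy between sectors, but the resulting error is a quartic integral of the same kind. Balancing the two parts of the quartic estimate gives the exponents in \eqref{Xi}, and these lead to $s>4/3$.

\subsection{Notations}
The frequencies $\la,\la',\la_j,\mu$ are dyadic, $f_\la=P_\la f$ is the homogeneous Littlewood--Paley piece, and $L^qL^p=L^q_tL^p_x$. We write $\PP$ for the Leray projection and $\jb x=(1+|x|^2)^{1/2}$. We put $\gamma_\mu=\min(\mu,\mu^{-1})^c$, where $c>0$ is small and may decrease from line to line.

A \emph{wave} of frequency $\la$ is a function, possibly $\ell^2$-valued, with spatial spectrum in $|\xi|\sim\la$, to which a sign $\iota=\pm$ is attached. For such a wave we write $\xi=\tau\om$ with $\tau=\iota|\xi|$, call $\om\in\mathbb S^2$ the \emph{direction}, and put
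\[
\LL=D_t-i\iota|D|.
\]
Complex conjugation reverses the sign and keeps the direction.

For $z=(t_0,x_0)$ with $t_0\ge0$, let $T_zf(t,x)=f(t-t_0,x-x_0)$, extended by zero for $t<t_0$, and let $|z|_*=\min(1,t_0^{1/2}+|x_0|)$. Finally,
\[
|f|_R(x)^2=\int\jb{(x-y)/R}^{-2}|f(y)|^2dy,\qquad \mm_R(f)=\sup_x\|f\|_{L^2(B(x,R))}.
\]

\subsection{Outline}
Section 2 contains the tools and the bootstrap proposition. Section 3 derives space-time bounds for $d$ and $u$ from the bootstrap hypotheses. Sections 4 and 5 improve the energy bounds and the bilinear bounds. Section 6 proves Theorem \ref{main}.

\section{Preliminaries and the main proposition}

\subsection{The system near the equilibrium}
Write $d=(\sqrt{1-|\phi|^2},\phi)$ with $\phi\in\R^2$ small. Put $\psi=D_t\phi$ and $Q_0(f,g)=D_tfD_tg-\nab f\cdot\nab g$. Since $|d|=1$, the first component of the director equation follows from the other two, and \eqref{EL} becomes
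\begin{equation}\label{sys}
\left\{\begin{aligned}
&\p_tu+Lu=\PP\dv\big(a(\phi)\nab u-u\otimes u-\nab\phi\odot\nab\phi-b_2(\phi)\nab\phi\nab\phi\big),\\
&D_t\psi-\Delta\phi=N:=-\phi\,\textstyle\sum_jQ_0(\phi^j,\phi^j)+b_3(\phi)Q_0(\phi,\phi).
\end{aligned}\right.
\end{equation}
The smooth tensors $a,b_2,b_3$ vanish at $0$ to orders $1,2,3$. The symbol of $L$ is a symmetric matrix on $\xi^\perp$, smooth and homogeneous of degree two. As computed in \cite{HJLZ}, its eigenvalues are
\[
\tfrac{\nu_4+\nu_5}2|\xi|^2+\nu_1\xi_1^2(\xi_2^2+\xi_3^2)|\xi|^{-2}\quad\text{and}\quad\tfrac{\nu_4}2|\xi|^2+\tfrac{\nu_5}2\xi_1^2 .
\]
By \eqref{coef} both are $\gtrsim|\xi|^2$. As long as $\|\phi\|_{L^\infty}$ is small, the energy identity of \eqref{EL} therefore gives
\begin{equation}\label{basic}
\|\V\|_{L^\infty L^2}+\|\nab u\|_{L^2L^2}\lesssim\|\V_0\|_{L^2}.
\end{equation}
Let $\Phi^\pm=\psi\pm i|D|\phi$. We regard $\Phi^\pm_\la$ as a wave of sign $\pm$, and usually omit the sign. On the Fourier side,
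\begin{equation}\label{recover}
\psi=\tfrac12\textstyle\sum_\pm\Phi^\pm,\qquad \nab\phi=\tfrac12\sum_\pm\om\Phi^\pm,\qquad\phi=\sum_\pm(2i\tau)^{-1}\Phi^\pm .
\end{equation}

\subsection{Some analysis tools}
A symbol $m$ on $\R^n$, with values in operators between Hilbert spaces, is \emph{$R$-regular} if $\|\p^\gamma m\|\lesssim R^{|\gamma|}$ for all $\gamma$. A weight $\rho$ is \emph{$R$-temperate} if $\rho(x+h)\lesssim\jb{h/R}^{20}\rho(x)$.

\begin{lemma}\label{loc}
Let $m$ be $R$-regular and let $\rho,\rho'$ be $R$-temperate. Then $\|\rho\,m(D)f\|_2\lesssim\|\rho f\|_2$. If $|\Gamma(x+h)-\Gamma(x)|\lesssim\jb{h/R}^{20}\rho'(x)$, then $\|\rho[m(D),\Gamma]f\|_2\lesssim\|\rho\rho'f\|_2$.
\end{lemma}
\begin{proof}
Tile $\R^n$ by cubes of side $R$. Repeated commutation with $x$ shows that $\|1_Qm(D)1_{Q'}\|_{L^2\to L^2}$ decreases rapidly in $\operatorname{dist}(Q,Q')/R$. Now apply Schur's test. For the commutator, first subtract from $\Gamma$ its value at the centre of $Q'$.
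\end{proof}

\emph{Boxes.} Let $0<\theta\le\theta_0\le1$. A $\theta$-box of frequency $\la$ and relative length $\theta_0$ is a set
\[
\{\tau\om:\ |\tau-\tau_0|\lesssim\theta_0\la,\ |\om-\om_0|\lesssim\theta\},\qquad|\tau_0|\sim\la .
\]
To $\la$ and $\theta_0$ we attach the numbers
\begin{equation}\label{EGM}
E=\theta_0^{1/2}\la^{3/2},\qquad G=\theta_0^{1/2}\la\jb{\theta_0\la}^{1/6},\qquad M=(EG)^{1/2}.
\end{equation}
A box has volume $O(\theta^2E^2)$. A \emph{$\theta$-family} is a $(\la\theta)^{-1}$-regular $\ell^2$-valued symbol $(K_\bb)$ whose entries are supported in $\theta$-boxes $\bb$ of bounded overlap. Put $\cS f=(\sum_\bb|K_\bb f|^2)^{1/2}$. Multiply $K_\bb f$ by a bump function with spectrum in a ball of radius $\la\theta$, and use Bernstein's inequality and Lemma \ref{loc}. This gives
\begin{equation}\label{bern}
|K_\bb f|\lesssim\theta E\,|K_\bb f|_R,\qquad \cS f\lesssim\theta E\,\mm_R(f)\qquad\text{for }R\ge(\la\theta)^{-1}.
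\end{equation}

A multilinear symbol has \emph{size $A$} on a product of boxes if it is $O(A)$ there, together with its derivatives in the rescaled variables $\tau/(\theta_0\la)$ and $\om/\theta$ of each box. Fourier series on the boxes then write the operator as a rapidly convergent sum of expressions $\sum c\prod_jK_{\bb_j}f_j$. Here $|c|\lesssim A$, and the constants of the families grow at most polynomially along the series. We always suppress this series.

Consider a bilinear symbol supported in $|\xi_j|\sim\la_j$, $|\xi_1+\xi_2|\lesssim\mu$, and set
\begin{equation}\label{theta0}
\theta_0=\min\big(1,\mu/\max(\la_1,\la_2)\big).
\end{equation}
For dyadic $\theta\le\theta_0$, its \emph{$\theta$-piece} is the part where $|\om_1-\om_2|\sim\theta$ if $\theta<\theta_0$, and the part where $|\om_1-\om_2|\gtrsim\theta_0$ if $\theta=\theta_0$. In this piece each box of one factor interacts with $O(1)$ boxes of the other.

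Call two $\theta$-boxes \emph{separated} if their directions are at distance $\gtrsim\theta$. Colour the interacting pairs with $O(1)$ colours, so that two pairs of one colour either have the same directions or are far apart. Within one colour every box of $f_1$ is then separated from every box of $f_2$. By Cauchy--Schwarz, a $\theta$-piece of size $A$ is bounded pointwise by $O(1)$ terms
\begin{equation}\label{CS}
A\,\cS f_1\,\cS f_2,\qquad\text{with all pairs of boxes separated.}
\end{equation}

\emph{The interaction norm.} Fix a smooth cutoff $\chi$ equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Let $\chi_\theta=1-\chi(|\om-\om'|/\theta)$. For waves $f,g$ of frequencies $\la',\la$ define
\[
J_{\theta,R}(f,g)=\big\|\jb{(x-y)/R}^{-1}\chi_\theta(D_x,D_y)[f(t,x)g(t,y)]\big\|_{L^2_{t,x,y}},\qquad R\ge\frac1{\theta\min(\la,\la')}.
\]
Lemma \ref{loc} on $\R^6$ shows that, for $\theta$-families,
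\begin{equation}\label{sep}
\sum_{\bb,\bb'\text{ separated}}\iint|K_\bb f|_R^2\,|K_{\bb'}g|^2\,dx\,dt\lesssim J_{c\theta,R/c}(f,g)^2 .
\end{equation}
Our bounds are powers of $\theta$ and $R$, so we change these parameters by constant factors without comment.

\subsection{The main bootstrap proposition}
Fix $s_0\in(4/3,s)$. Let $a_\la=\|P_\la\V_0\|_2$ for $\la>1$, and $a_1=\|P_{\le1}\V_0\|_2$. For a large constant $C_0$ define
\[
e_\la=C_0\sum_{\la'\ge1}\min\big((\la'/\la)^{s_0},(\la'/\la)^{k+1}\big)a_{\la'}\quad(\la\ge1),\qquad e_\la=\ep:=e_1\quad(\la\le1).
\]
For $\la\ge1$, the sequence $\la^{s_0}e_\la$ is nonincreasing and $\la^{k+1}e_\la$ is nondecreasing. Moreover
\begin{equation}\label{env}
e_\la\lesssim\ep\jb\la^{-s_0},\qquad \ep\lesssim C_0\|\V_0\|_{H^s},\qquad\sum_{\la\ge1}\la^{2k}e_\la^2\lesssim C_0^2\|\V_0\|_{H^k}^2 .
\end{equation}
Set
\begin{equation}\label{Xi}
\Xi(\theta,R,z)=R^{1/2}\theta^{-5/4}\jb{1/R}^{1/6}(1+|z|_*/R)^{1/2}.
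\end{equation}

\begin{proposition}\label{boot}
Let $(u,\phi)$ be an $H^\infty$ solution of \eqref{sys} on $[0,T]$. Assume that, for all signs, $\la,\la',z$, $\theta\le1$ and $R\ge1/(\theta\min(\la,\la'))$,
\begin{gather}
\|\Phi_\la\|_{L^\infty L^2}\le e_\la,\qquad\|u_\la\|_{L^\infty L^2}+\|\nab u_\la\|_{L^2L^2}\le e_\la,\label{H1}\\
J_{\theta,R}(T_z\Phi_{\la'},\Phi_\la)\le e_\la e_{\la'}\,\Xi(\theta,R,z).\label{H2}
\end{gather}
If $C_0$ is large and $\ep$ is small, independently of $T$, then these bounds hold with an extra factor $1/2$ on the right.
\end{proposition}

In Sections 3--5 we assume \eqref{H1} and \eqref{H2}. Implicit constants do not depend on $C_0$ or $T$. By \eqref{H1}, $\|\phi\|_{L^\infty C^{1/2}}\lesssim\ep$, so \eqref{basic} holds and improves \eqref{H1} for $\la\le1$. If $b$ is smooth and vanishes to order $j\ge1$ at $0$, the usual telescoping of $b(\phi)$ along Littlewood--Paley pieces \cite[Chapter 2]{BCD} gives
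\begin{equation}\label{moser}
\|P_\la b(\phi(t))\|_2\lesssim\|\phi(t)\|_\infty^{j-1}\la^{-1}e_\la,\qquad\la\ge1.
\end{equation}

\section{Space-time bounds for the orientation field and the velocity field}

\subsection{Bounds on $\Phi$}

\begin{lemma}\label{L4}
For $R\ge1/\la$ and $16<p\le\infty$,
\[
\|\mm_R(\Phi_\la)\|_{L^4_t}\lesssim\la^{-1/4}(\la R)^{7/8}\jb{1/R}^{1/12}e_\la,\qquad
\|\Phi_\la\|_{L^4L^p}\lesssim\la^{5/4-3/p}\jb\la^{1/12}e_\la .
\]
\end{lemma}
\begin{proof}
Consider the $\theta$-piece of $|\Phi_\la|^2$, smoothly restricted to output frequencies $\lesssim\theta_0\la$. At $R'=(\la\theta)^{-1}$ we have $\theta E\,\Xi(\theta,R',0)\lesssim\theta^{-3/4}G$. Hence \eqref{CS}, \eqref{bern}, \eqref{sep} and \eqref{H2} bound the piece by $\theta^{-3/4}Ge_\la^2$ in $L^2L^2$. Now apply \eqref{bern} to both factors and use $\sup_x|f|_{R'}^2|g|_{R'}^2\lesssim\int|f|_{R'}^2|g|^2$. This bounds the piece by $\theta^{1/4}EGe_\la^2$ in $L^2L^\infty$.

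For the first claim, bound $\mm_R^2$ by the supremum of $\rho(\cdot/R)*|\Phi_\la|^2$, where $\rho\ge1_{B(0,1)}$ is band-limited. Take $\theta_0=(\la R)^{-1}$. The sum over $\theta$ is $\lesssim R^3\theta_0^{1/4}EGe_\la^2$, as required. For the second claim take $\theta_0=1$ and interpolate. In $L^2L^{p/2}$ the power of $\theta$ is $\frac14-\frac4p>0$, so the pieces can be summed.
\end{proof}

Fix $0<\delta<\min(s_0-\frac43,\frac14)$ and a finite $p>\max(16,3/\delta)$. The space $X=W^{\delta,p}$ is an algebra, and $\|f_\mu\|_\infty\lesssim\gamma_\mu\|f\|_X$. Lemma \ref{L4} and \eqref{H1} give
\begin{equation}\label{X}
\|(\phi,\nab\phi,\psi)\|_{L^4X}+\|u\|_{L^2X\cap L^4X}\lesssim\ep .
\end{equation}

We need a norm for test functions. Let $w$ be a wave of frequency $\la$ on an interval $I\subset[0,T]$, and let $H\ge1/\la$. We define $\|w\|_{S(H)}$ as the least constant $C$ such that $\|w\|_{L^\infty L^2}\le C$ and, for all admissible parameters with $R\ge H$,
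\[
\|\mm_R(w)\|_{L^4_t}\le C\la^{-1/4}(\la R)^{7/8}\jb{1/R}^{1/12},\qquad J_{\theta,R}(T_z\Phi_{\la'},w)\le Ce_{\la'}\Xi(\theta,R,z).
\]
Thus $\|\Phi_\la\|_{S(1/\la)}\lesssim e_\la$. The norm decreases as $H$ increases. By Lemma \ref{loc} and its proof, $H$-regular multipliers are bounded on $S(H)$.

\begin{lemma}\label{pair}
Take $\theta$-families for $f=T_z\Phi_{\la'}$ and for $w$. Let $\ell=\min(\la,\la')$, and let $\theta_0,E,G,M$ refer to the factor of frequency $\ell$. Put $\cS=(\sum_{\bb,\bb'}|K_\bb f|^2|K_{\bb'}w|^2)^{1/2}$. Then, up to the factor $(1+\theta_0\ell H)(1+\theta_0\ell|z|_*)^{1/2}e_{\la'}\|w\|_{S(H)}$,
\[
\|\cS\|_{L^\infty L^2}\lesssim\theta E,\qquad\|\cS\|_{L^4L^2}\lesssim\theta^{1/8}M,\qquad\|\cS\|_{L^2L^2}\lesssim\theta^{-3/4}G,
\]
where in the last bound the sum is restricted to separated pairs.
\end{lemma}
\begin{proof}
Apply \eqref{bern} to the factor of frequency $\ell$, with $R=\max(H,(\ell\theta)^{-1})$. Then use, in turn, the $L^\infty L^2$ bound, the bound for $\mm_R$, and \eqref{sep}.
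\end{proof}

A \emph{null form} is a sum $\B_\mu=\sum_{\la_1,\la_2}\B_\mu^{\la_1\la_2}$ of bilinear multipliers applied to $\Phi^\pm_{\la_1},\Phi^\pm_{\la_2}$. We require the symbols to be supported in $|\xi_1+\xi_2|\sim\mu$, to have size $1$ on $\theta_0$-boxes with $\theta_0$ as in \eqref{theta0}, and to vanish when $\om_1=\om_2$. The $\theta$-piece then has size $\theta/\theta_0$. By \eqref{recover}, examples are
\[
P_\mu Q_0(\phi,\phi),\qquad\mu^{-1}P_\mu\PP\dv(\nab\phi\odot\nab\phi),\qquad P_\mu\PP\pi,\quad\text{where }\pi_i=\psi\cdot\p_i\phi .
\]
Indeed, their symbols contain the factor $1-\om_1\cdot\om_2$ or $\PP(\xi_1+\xi_2)\om_2$. Below, $E_j,G_j,M_j$ denote \eqref{EGM} at frequency $\la_j$ unless stated otherwise. Summing Lemma \ref{pair} over $\theta$ gives
\begin{equation}\label{nullL2}
\|\B_\mu^{\la_1\la_2}\|_{L^2L^2}\lesssim\theta_0^{-3/4}G_1e_{\la_1}e_{\la_2},\qquad\la_1\le\la_2 .
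\end{equation}
If the symbol is smooth without a cutoff in $\xi_1+\xi_2$, as it is for $Q_0$, we may omit the cutoff and take $\theta_0=1$. In particular
\begin{equation}\label{Q0}
\|Q_0(\phi,\phi)\|_{L^2L^2}\lesssim\ep^2,\qquad\|P_\la Q_0(\phi,\phi)\|_{L^2L^2}\lesssim\ep e_\la .
\end{equation}

\begin{lemma}\label{tri}
For every null form $\B_\mu$ and every wave $w$ of frequency $\la$,
\[
\|(T_z\B_\mu)w\|_{L^{4/3}L^2}\lesssim\ep^2\gamma_\mu(1+\min(\mu,\la)H)(1+\mu|z|_*)^{1/2}\|w\|_{S(H)} .
\]
\end{lemma}
\begin{proof}
We omit the last three factors. Let $f_j=T_z\Phi_{\la_j}$ and $\la_1\le\la_2$.

\emph{Case 1: $\la_2\ll\la$.} Let $\ka$ range over caps of radius $c\theta$, with angular multipliers $P_\ka$ such that $\sum P_\ka^2=1$. In each interacting pair of boxes of the $\theta$-piece, at least one box is separated from a given $\ka$. By \eqref{bern}, the piece is therefore bounded pointwise by
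\[
\frac\theta{\theta_0}\min_\ka\sum_{\{j,j'\}=\{1,2\}}\|\cS f_{j'}\|_\infty\,\theta E_j\Big(\sum_{\bb\text{ separated from }\ka}|K_\bb f_j|_{R_j}^2\Big)^{1/2},\qquad R_j=\max\Big(H,\frac1{\la_j\theta}\Big).
\]
This weight is $(\la\theta)^{-1}$-temperate, so Lemma \ref{loc} allows us to replace $w$ by $(P_\ka w)_\ka$. We have $\|\cS f_{j'}\|_{L^4L^\infty}\lesssim\theta^{1/8}M_{j'}e_{\la_{j'}}$, and we use \eqref{sep} for the rest. After summation in $\theta$ the bound is
\[
\theta_0^{-5/8}(G_1M_2+M_1G_2)e_{\la_1}e_{\la_2}.
\]

\emph{Case 2: $\la_2\gtrsim\la$.} Let $n=\min(\mu,\la)$. Bernstein's inequality on cubes of side $1/n$, applied to the factor of lower frequency, gives $\|fw\|_2\lesssim n^{3/2}\mm_{1/n}(w)\|f\|_2$ for $f$ of frequency $\mu$. With \eqref{nullL2} the bound is
\[
(n\la)^{5/8}\jb n^{1/12}\theta_0^{-3/4}G_1e_{\la_1}e_{\la_2}.
\]

If $\mu\sim\la_2$, both bounds are $\lesssim\prod_j\la_j\jb{\la_j}^{1/3}e_{\la_j}$. If $\mu\ll\la_1\sim\la_2$, both are $\lesssim\mu^{3/8}\jb\mu^{1/4}\la_2^{15/8}e_{\la_2}^2$. Since $s_0>4/3$, the sum over $\la_1,\la_2$ is $\lesssim\ep^2\gamma_\mu$.
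\end{proof}

\subsection{Bounds on $u$}

\begin{lemma}\label{uen}
For $\la>1$ we have $\|u_\la\|_{L^\infty L^2}+\|\nab u_\la\|_{L^2L^2}\lesssim(C_0^{-1}+\ep)e_\la$. Moreover
\begin{equation}\label{holder}
\|u\|_{L^2C^{1/2}}\lesssim\ep,\qquad\|u-T_zu\|_{L^2([t_0,T];L^\infty)}\lesssim\ep|z|_*^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\la>1$. We claim that $P_\la$ of the right side of the $u$-equation is $O(\ep\la e_\la)$ in $L^2L^2$. For $\nab\phi\odot\nab\phi$ this is \eqref{nullL2}. For $u\otimes u$ and $b_2\nab\phi\nab\phi$, put the factor of highest frequency in $L^\infty L^2$ and the rest in $L^2L^\infty$, using \eqref{moser} and \eqref{X}. For $a\nab u$, use $\|a\|_{L^\infty L^\infty}\lesssim\ep$ when $\nab u$ has frequency $\gtrsim\la$. Otherwise use \eqref{moser} and $\|\nab u_{\le\la}\|_{L^2L^\infty}\lesssim\ep\la^{1/6}$.

The energy estimate for $\p_t+L$ gives the first assertion, and we also get $\|\p_tu_\la\|_{L^2L^2}\lesssim\la e_\la$. Likewise $\|\p_tu_{\le1}\|_{L^2L^2}\lesssim\ep$, since the divergence compensates for the factor $\mu^{-1/4}$ in \eqref{nullL2}. Bernstein's inequality now gives \eqref{holder}. For instance, the frequencies $\la>1$ contribute $\sum\la^{1/2}\min(1,\la^2t_0)e_\la\lesssim\ep\min(1,t_0)^{1/4}$ to the time difference.
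\end{proof}

\begin{lemma}\label{ustr}
We can write $u=u^I+u^{II}$, where
\begin{equation}\label{uI}
u^I_\mu=\frac{\min(1,\mu)}\mu\int T_{(t_0,0)}\B_\mu[t_0]\,d\rho_\mu(t_0),\qquad d\rho_\mu=\delta_0+\mu^2e^{-c\mu^2t_0}dt_0,
\end{equation}
and the $\B_\mu[t_0]$ are divergence-free null forms with uniform constants. For waves $v,w$ of frequency $\la$,
\begin{align}
\|(T_z\nab u_\mu)w\|_{L^{4/3}L^2}&\lesssim\ep\gamma_\mu(1+\min(\mu,\la)H)(1+\mu|z|_*)^{1/2}\|w\|_{S(H)},\label{u43}\\
\|(T_{(0,x_0)}\nab u^{II}_\mu)v\|_{L^1L^2}&\lesssim\ep\gamma_\mu\jb{\mu x_0}\|v\|_{S(1/\la)}.\label{u1}
\end{align}
Also $\|\nab u\|_{L^2L^\infty+L^{4/3}L^\infty}\lesssim\ep$.
\end{lemma}
\begin{proof}
\emph{Step 1: The decomposition.} Differentiating $\pi$ and using \eqref{sys}, we find
\[
\PP\dv(\nab\phi\odot\nab\phi)=\PP\big(\p_t\pi+\dv(u\otimes\pi)-f\big),\qquad f_i=N\cdot\p_i\phi-\pi_j\p_iu^j .
\]
We use this identity at low frequencies and define
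\[
u^I=-P_{\le1}\PP\pi+\int_0^te^{-(t-t')L}\big(LP_{\le1}\PP\pi-P_{>1}\PP\dv(\nab\phi\odot\nab\phi)\big)dt' .
\]
This has the form \eqref{uI}. The remainder has initial value $u_0+P_{\le1}\PP\pi(0)$ and solves
\[
(\p_t+L)u^{II}=\PP\dv(a\nab u^I+a\nab u^{II}-\Sigma)+P_{\le1}\PP f,
\]
where $\Sigma=u\otimes u+b_2\nab\phi\nab\phi+P_{\le1}(u\otimes\pi)$. By \eqref{X}, \eqref{Q0} and \eqref{basic},
\[
\|\Sigma\|_{L^1X\cap L^{4/3}X}+\|f\|_{L^1L^2}\lesssim\ep^2 .
\]

We recall maximal regularity, a consequence of the Marcinkiewicz multiplier theorem in mixed norms: the operator $\nab(\p_t+L)^{-1}\PP\dv$ is bounded on $L^qX$ for $1<q<\infty$. It gives $\|\nab u^I\|_{L^2X}\lesssim\ep^2$.

The free evolution of $u^{II}_\mu(0)$ has gradient $O(\mu^{1/2}e_\mu)$ in $L^1L^\infty$ and $O(\mu^{1-3/p}e_\mu)$ in $L^{4/3}L^p$. The same bounds hold for the contribution of $f$. Since $\|a\|_{L^4X}+\|a\|_{L^\infty C^{1/2}}\lesssim\ep$, we can absorb $a\nab u^{II}$ and obtain $\|\nab u^{II}\|_{L^{4/3}X}\lesssim\ep$. This proves the last assertion. Together with Lemma \ref{tri} it also proves \eqref{u43}.

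\emph{Step 2: Proof of \eqref{u1}.} We now know that $a\nab u^{II}-\Sigma$ is $O(\ep^2)$ in $L^1X$. Hence every part of $\nab u^{II}_\mu$ is $O(\ep\gamma_\mu)$ in $L^1L^\infty$, except
\[
\sum_{\mu'}\int k_\mu(z)\,T_z(a\nab u^I_{\mu'})\,dz .
\]
Here $k_\mu$ is an integrable kernel that decreases rapidly in $\mu^2t_0$ and $\mu|x_0|$. Unless $\mu'\sim\mu$, we may replace $a$ by its part of frequency $\gtrsim\max(\mu,\mu')$. That part is $O(\ep\jb{\max(\mu,\mu')}^{-1})$ in $L^4(L^p\cap L^\infty)$, because $\nab a$ is $O(\ep)$ in this space.

For $\mu\ge1$, put $a$ in $L^4L^\infty$. For $\mu\le1$, use H\"older's inequality in the spatial convolution to put $a$ in $L^4L^p$, which gains $\mu^{3/p}$. Since $p'\le4/3$, Minkowski's inequality lets us take the remaining average outside the $L^{4/3}L^2$ norm. By Lemma \ref{tri}, the product of $v$ with the translates of $\nab u^I_{\mu'}$ contributes $\ep^2\gamma_{\mu'}(1+\mu'/\jb\mu)^{1/2}$. The sum over $\mu'$ is $O(\ep^3\gamma_\mu)$. An additional translation by $x_0$ costs at most $\jb{\mu x_0}$.
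\end{proof}

By averaging translates, \eqref{u43} and \eqref{u1} remain true if $\nab u_\mu$ is replaced by $\mu\tilde u_\mu$, where $\tilde u_\mu$ is any $\mu^{-1}$-regular multiplier applied to $u_\mu$.

\subsection{The equation for localized waves}
Let $K$ be an $H$-regular symbol, possibly $\ell^2$-valued, supported in $|\xi|\sim\la$, with $H\ge1/\la$. Put $U=u_{\le c/H}$ and
\[
F_K=(\p_t+U\cdot\nab-i\iota|D|)K\Phi^\iota .
\]
By \eqref{sys},
\begin{equation}\label{FK}
F_K=KN+[U\cdot\nab,K]\psi+i\iota[U\cdot\nab,K|D|]\phi-K\big((u-U)\cdot\nab\psi\big)-i\iota K|D|\big((u-U)\cdot\nab\phi\big).
\end{equation}
Write $K(\xi-\zeta)-K(\xi)=-\zeta\cdot\int_0^1\nab K(\xi-t\zeta)dt$, and expand the integral in a Fourier series in $\zeta$ on $|\zeta|\lesssim1/H$. It follows that the part of \eqref{FK} containing $u_\mu$ with $\mu\ll\la$ is a rapidly convergent sum of terms
\begin{equation}\label{model}
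\la\min(H,\mu^{-1})\,\tilde K\big(\mu\tilde u_\mu\cdot\la^{-1}\nab v\big).
\end{equation}
Here $\tilde K$ is $H$-regular, $\tilde u_\mu$ is a scalar $\mu^{-1}$-regular multiplier applied to $u_\mu$, and $v$ is a $\la^{-1}$-regular multiplier applied to $\Phi^\pm_{\la_3}$ with $\la_3\sim\la$.

\begin{lemma}\label{eq}
We have $\|F_K\|_{L^{4/3}L^2}+\|\LL K\Phi\|_{L^{4/3}L^2}\lesssim\ep\la He_\la$. For a wave $w$ of frequency $\la$ and any $\rho>0$,
\begin{equation}\label{comm}
\|[u\cdot\nab,K]w\|_{L^{4/3}L^2}\lesssim\ep\la H\|w\|_{S(H)},\qquad\|u_{>\rho}w\|_{L^{4/3}L^2}\lesssim\ep(\rho^{-1}+H)\|w\|_{S(H)} .
\end{equation}
Moreover $\|P_\la(b_3(\phi)Q_0(\phi,\phi))\|_{L^1L^2}\lesssim\ep e_\la$.
\end{lemma}
\begin{proof}
The bounds \eqref{comm}, and the bound for \eqref{model}, follow from \eqref{u43} because $\min(H,\mu^{-1})(1+\mu H)\lesssim H$. For $\mu\gtrsim\la$, write $u_\mu\cdot\nab\psi=\dv(u_\mu\psi)$ and use $u_\mu\in L^2L^2$ and $\psi,\nab\phi\in L^4L^\infty$. These terms contribute $\sum_{\mu\gtrsim\la}(\la/\mu)\ep e_\mu\lesssim\ep e_\la$.

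It remains to treat $N$. If $\la\le1$, or if $Q_0$ has frequency $\gtrsim\la$, use \eqref{Q0} with $\phi\in L^4L^\infty$ and $b_3\in L^2L^\infty\cap L^4L^\infty$. Otherwise the coefficient has frequency $\sim\la$. For the cubic term we then apply Lemma \ref{tri} with $w\approx\la\phi_\la$. For the other term we use $Q_0\in L^2L^\infty$ and \eqref{moser}, which bounds $P_\la b_3$ in $L^2L^2\cap L^4L^2$.
\end{proof}

\section{Energy estimates}

The next proposition is the main estimate of the paper. The parameter $\beta$ will be $1$ for the energy bound and small in Section 5.

\begin{proposition}\label{key}
Let $K$ be as in \eqref{FK}, let $w$ be a wave of frequency $\sim\la$ on $I\subset[0,T]$, and let $0<\beta\le1$. Put
\[
Y=\la H\|w\|_{S(H)}+\|\LL w\|_{L^{4/3}L^2+L^2L^2},\qquad Z=\beta^{-3/4}\|w\|_{S(H)}+\beta Y .
\]
Then
\[
\Big|\int_I\!\int F_K\cdot w\,dx\,dt\Big|\lesssim\ep\,\la H\,e_\la Z .
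\]
\end{proposition}

\subsection{A quartic normal form}
Let $z=(t_0,0)$, and let
\[
f_1=T_z\Phi_{\la_1},\qquad f_2=T_z\Phi_{\la_2},\qquad f_3=\Phi_{\la_3},\qquad f_4=w,
\]
with arbitrary signs. Let $\Lambda$ be the integral over $I\cap[t_0,T]$ of $\int_{\xi_1+\dots+\xi_4=0}\mathfrak a\prod_j\hat f_j(\xi_j)$. We consider two configurations.

\begin{itemize}
\item[(A)] $\la_1,\la_2\ll\la_3\sim\la$. The symbol $\mathfrak a$ is supported in $|\xi_1+\xi_2|\lesssim\mu\lesssim\max(\la_1,\la_2)$, $\theta_0$ is given by \eqref{theta0}, and $t_0\lesssim\mu^{-2}$. On the support, either $\theta<\theta_0$ and $|\om_1-\om_3|\lesssim|\om_2-\om_3|\sim\theta$, or $\theta=\theta_0$ and $|\om_2-\om_3|\gtrsim\theta$. We put $\bar\theta=\theta$.
\item[(B)] $\la_1,\la_2,\la\lesssim\la_3$, $t_0=0$ and $\theta_0=1$. On the support, $|\om_2-\om_3|\sim\theta$. We put $\bar\theta=1$.
\end{itemize}

Boxes for $f_1,f_2$ have relative length $\theta_0$, and boxes for $f_3,w$ have relative length $1$. We use $\theta$-boxes for $f_2,f_3$ and $\theta_1$-boxes for $f_1,w$. We assume that $\mathfrak a$ has size $A(\theta_1)$ where $|\om_1-\om_4|\lesssim\theta_1<\bar\theta$, and size $A(\bar\theta)$ everywhere when $\theta_1=\bar\theta$. The function $A$ is nondecreasing, and constant beyond $\bar\theta$. In this section $E_1,G_1,M_1$ are computed at the frequency $\ell=\min(\la_1,\la)$.

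\begin{lemma}\label{quart}
Let $\theta_*>0$ satisfy $\la_1\la\theta_*^2\lesssim\la_2\la_3\theta^2$, and also $\theta_*\le\theta$ in configuration {\rm(A)}. Then
\[
|\Lambda|\lesssim(1+\theta_0\ell H)e_{\la_1}e_{\la_2}e_{\la_3}\Big(\mathcal R\|w\|_{S(H)}+\frac{A(\theta_*)}{\la_2\theta^2}\,\mathcal E\Big),
\]
where
\begin{align*}
\mathcal R&=G_1G_2\theta^{-3/4}\Big(A(\theta_*)\theta_*^{-3/4}+\sum_{\theta_*\le\theta_1\le\bar\theta}A(\theta_1)\theta_1^{-3/4}\Big),\\
\mathcal E&=\big(\theta^{1/8}E_1M_2+\theta_*^{1/8}M_1E_2\big)\|w\|_{S(H)}+\theta_*E_1\big(\theta E_2+\mu_*\theta^{-3/4}G_2\big)Y .
\end{align*}
Here $\mu_*=\jb\mu^{1/2}$ if $t_0>0$, and $\mu_*=1$ otherwise.
\end{lemma}
\begin{proof}
We omit the factor $(1+\theta_0\ell H)e_{\la_1}e_{\la_2}e_{\la_3}$ and write $\|w\|=\|w\|_{S(H)}$.

\emph{Step 1: A pointwise bound.} Restrict $\mathfrak a$ to $|\om_1-\om_4|\lesssim\theta_1$, or to $|\om_1-\om_4|\gtrsim\bar\theta$ with $\theta_1=\bar\theta$, and expand in boxes. We claim that the integrand is bounded by the size of the symbol times $\cS_{23}\cS_{14}$, where $\cS_{23}$ and $\cS_{14}$ are square functions as in Lemma \ref{pair}. Only separated pairs occur in $\cS_{23}$. The same is true of $\cS_{14}$ if $|\om_1-\om_4|\gtrsim\theta_1$ on the support.

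In (B) this is the argument for \eqref{CS}, applied to each pair. In (A), sort the terms by the pair $\mathbf i$ of boxes of $f_2$ and $f_3$. Since $|(\xi_1+\xi_2)\wedge\om_3|\lesssim\la\theta$, the direction $\om_4$ is within $O(\theta)$ of $\pm\om_3$. Also $\xi_1$ lies in $O(1)$ $\theta$-boxes determined by $\mathbf i$. Conversely, the boxes of $f_1$ and $w$ determine $\mathbf i$ up to $O(1)$ choices. Apply the argument for \eqref{CS} to $(f_1,w)$ for fixed $\mathbf i$, and then Cauchy--Schwarz in $\mathbf i$. This proves the claim.

\emph{Step 2: The two separated pairs.} The part $\mathfrak a(1-\chi(|\om_1-\om_4|/\theta_*))$ is a sum of pieces with $\theta_*\lesssim\theta_1\le\bar\theta$. The $L^2L^2$ bound of Lemma \ref{pair}, used twice, bounds it by $\mathcal R\|w\|$.

For the remaining part $\mathfrak a'$, put
\[
q_{jl}=(\tau_j+\tau_l)^2-|\xi_j+\xi_l|^2=\tau_j\tau_l|\om_j-\om_l|^2,\qquad\Omega=\tau_1+\tau_2+\tau_3+\tau_4 .
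\]
On $\xi_1+\dots+\xi_4=0$ we have $q_{23}-q_{14}=(\tau_2+\tau_3-\tau_1-\tau_4)\Omega$. Hence
\begin{equation}\label{NF}
\mathfrak a'=\mathfrak a'\frac{q_{14}}{q_{23}}+\Omega\,\mathfrak a'',\qquad\mathfrak a''=\mathfrak a'\,\frac{\tau_2+\tau_3-\tau_1-\tau_4}{q_{23}} .
\end{equation}
Where $|\om_1-\om_4|\sim\theta_1\lesssim\theta_*$, the first term has size $A(\theta_*)(\theta_1/\theta_*)^2$. The $L^2L^2$ bounds therefore apply again and can be summed over $\theta_1$, giving $\mathcal R\|w\|$.

\emph{Step 3: Integration by parts in time.} The symbol $\mathfrak a''$ has size $A(\theta_*)/(\la_2\theta^2)$. Expand it into products $g_1g_2g_3g_4$, where $g_j=K_{\bb_j}f_j$, using $\theta_*$-boxes for $f_1$ and $w$. (If $\theta_*>1$ we use $1$-boxes, which only improves the bounds.) Since $\dv u=0$, the integral of $D_t(g_1g_2g_3g_4)$ in $x$ is the time derivative of $\int g_1g_2g_3g_4$. So the term $\Omega\mathfrak a''$ equals boundary terms plus terms in which one $g_j$ is replaced by $\LL g_j$. Step 1 applies to each of them. The boundary terms are $O(\theta_*E_1\theta E_2\|w\|)$.

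Suppose first that $t_0=0$. By Lemma \ref{eq}, the $\ell^2$-valued function $\LL g_3$ is $O(\theta^{-1})$ in $L^{4/3}L^2$. Bernstein's inequality for $g_2$ then bounds the corresponding $\cS_{23}$ by $E_2$ in $L^{4/3}L^2$. For the factor of lower frequency write
\begin{equation}\label{split}
\LL g_2=(\p_t+u_{\le\rho}\cdot\nab-i\iota|D|)g_2+u_{>\rho}\cdot\nab g_2,\qquad\rho=c\la_2\theta .
\end{equation}
The first term has spectrum in a slightly larger box and is $O(\theta^{-1})$ in $L^{4/3}L^2$. Bernstein's inequality applies to it and gives $E_2$ again. In the second term we estimate $\nab g_2$ in $L^\infty$, and $u_{>\rho}g_3$ by \eqref{comm}. This gives $\la_2\theta E_2(\rho^{-1}+(\la_3\theta)^{-1})\lesssim E_2$. Pairing with $\cS_{14}\in L^4L^2$, we obtain $\theta_*^{1/8}M_1E_2\|w\|$.

The pair $(g_1,g_4)$ is treated in the same way. We use \eqref{split}, with $\rho=c\ell\theta_*$, for its factor of lower frequency. By \eqref{comm} at the scale $\max(H,(\la\theta_*)^{-1})$, the function $\LL g_4$ is a sum of a term $O(\theta_*^{-1}\|w\|+Y)$ in $L^{4/3}L^2$ and a term $O(Y)$ in $L^2L^2$. Thus $\cS_{14}$ is bounded by a term $O(E_1\|w\|+\theta_*E_1Y)$ in $L^{4/3}L^2$ plus a term $O(\theta_*E_1Y)$ in $L^2L^2$. We pair these with $\cS_{23}$ in $L^4L^2$ and $L^2L^2$ respectively. Since $\theta^{1/8}M_2\le\theta E_2+\theta^{-3/4}G_2$, the result is $O(\mathcal E)$.

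Finally let $t_0>0$, so that we are in (A). For $j=1,2$, replace \eqref{split} by
\[
\LL g_j=T_zF_{K_{\bb_j}}+(T_zu_{\rho<\cdot\le C\mu})\cdot\nab g_j+u^\flat\cdot\nab g_j,\qquad u^\flat=u-T_zu_{\le C\mu}.
\]
The first two terms are estimated as before, by \eqref{u43}, because $\mu|z|_*\lesssim1$. The last terms for $j=1,2$ add up to $u^\flat\cdot\nab(g_1g_2)$, and this gradient multiplies the symbol by $i(\xi_1+\xi_2)=O(\mu)$. By \eqref{holder}, $\|u^\flat\|_{L^2L^\infty}\lesssim\ep\jb\mu^{-1/2}$. With $\cS_{14}\in L^\infty L^2$ and $\cS_{23}\in L^2L^2$ we get $\jb\mu^{1/2}\theta_*E_1\theta^{-3/4}G_2\|w\|$, which is $O(\mathcal E)$.
\end{proof}

For larger $t_0$, the same proof gives the lemma with a loss that is polynomial in $\mu^2t_0$. This loss is integrable against $d\rho_\mu$.

\subsection{Proof of Proposition \ref{key}}
We move the outer multipliers in \eqref{FK} and \eqref{model} onto $w$. By \eqref{comm} this changes $Z$ only by a constant factor, and we keep the name $w$. The bound \eqref{nullL2} also holds with one factor replaced by $w$, at the cost stated in Lemma \ref{pair}.

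\emph{Step 1: The terms with $u_\mu$, $\mu\gtrsim\la$.} Write $u_\mu^i=\p_jh^{ij}$, where $h$ is antisymmetric and $\|h\|_2\lesssim\mu^{-2}\|\nab u_\mu\|_2$. Then
\[
\int(u_\mu\cdot\nab f)w=-\frac12\int h^{ij}(\p_if\,\p_jw-\p_jf\,\p_iw).
\]
Here $f$ is $\psi_{\la_3}$ or $\la\phi_{\la_3}$, with $\la_3\lesssim\mu$. The symbol on the right vanishes on parallel directions. With $n=\min(\la,\la_3)$, \eqref{nullL2} for $\theta_0=1$ gives the bound
\[
(\la/\mu)e_\mu\,n\jb n^{1/6}e_{\la_3}\,\la H\|w\|_{S(H)}.
\]
If $\la_3\gg\la$ then $\la_3\sim\mu$. The sum is therefore $\lesssim\ep\la He_\la Z$.

\emph{Step 2: The terms \eqref{model}.} The part $u^{II}$ is handled by \eqref{u1}. For $u^I$ we insert \eqref{uI}. Since $\la\min(H,\mu^{-1})(1+\mu H)\lesssim\la H$, it suffices to show
\begin{equation}\label{goal}
\Big|\iint\big(T_z\B_\mu^{\la_1\la_2}\cdot\la^{-1}\nab v\big)w\Big|\lesssim D\,e_{\la_1}e_{\la_2}(1+\mu H)e_\la Z,\qquad\sum_{\mu,\la_1,\la_2}\min(1,\mu)De_{\la_1}e_{\la_2}\lesssim\ep^2 .
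\end{equation}
Let $\zeta=\xi_1+\xi_2$. As $\B_\mu$ is divergence-free, the derivative on $v$ may be replaced by the symbol $\PP(\zeta)\xi_3=-\PP(\zeta)\xi_4$.

\emph{Case 2.1: $\la_1\sim\la_2\gtrsim\la$.} The pair $(v,w)$ is also a null form, with output frequency $\mu$. Two applications of \eqref{nullL2} give $D=\mu^{-1/2}\jb\mu^{1/3}\la_1^{5/4}\la^{5/4}$. This is acceptable because $5/2<2s_0$.

\emph{Case 2.2: $\la_1,\la_2\ll\la$.} Decompose $|\om_1-\om_3|$ and $|\om_2-\om_3|$ dyadically, up to $\theta_0$. Let $\theta$ be the larger of the two dyadic values, and label the inputs so that it belongs to $f_2$. This is configuration (A). The null symbol has size $\theta/\theta_0$, and
\[
|\PP(\zeta)\om_4|\lesssim\min\big(1,\mu^{-1}(\la_1|\om_1\wedge\om_4|+\la_2|\om_2\wedge\om_4|)\big).
\]
The corresponding derivative bounds follow from $\zeta\wedge\om_4=\xi_1\wedge\om_4+\xi_2\wedge\om_4$. With $r=\min(1,\la_2/\la_1)$ we may therefore take
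\[
A(\theta_1)=\theta_0^{-2}\theta(\theta_1+r\theta),\qquad\theta_*=\beta\theta r^{1/2}.
\]
Then $\mathcal R\lesssim\beta^{-3/4}\theta_0^{-2}\theta^{1/2}G_1G_2$ and $A(\theta_*)/(\la_2\theta^2)\lesssim\theta_0^{-2}(\la_1\la_2)^{-1/2}$. Summing Lemma \ref{quart} over $\theta\le\theta_0$ gives the first part of \eqref{goal} with
\[
D=\frac{G_1G_2}{\theta_0^{3/2}}+\frac{\theta_0^{1/8}(E_1M_2+M_1E_2)+r^{1/2}E_1\big(\theta_0^2E_2+\theta_0^{1/4}\jb\mu^{1/2}G_2\big)}{\theta_0^2(\la_1\la_2)^{1/2}} .
\]
If $\mu\sim\max(\la_1,\la_2)$, then $D\lesssim\prod_j\la_j^{1/2}\jb{\la_j}^{5/6}$. (When $\la_1\gg\la_2$, the factor $r^{1/2}$ is used in the last term.) If $\mu\ll\la_1\sim\la_2$, then
\[
D\lesssim\mu^{-1/2}\jb\mu^{1/3}\la_1^{5/2}+\mu^{-7/8}\jb\mu^{1/12}\la_1^{21/8}+\mu\la_1+\mu^{-3/4}\jb\mu^{2/3}\la_1^{9/4}.
\]
Since $s_0>4/3$ and $21/8<8/3$, the second part of \eqref{goal} holds in both cases.

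\emph{Step 3: The term $KN$.} The part with $b_3$ is bounded in $L^1L^2$ by Lemma \ref{eq}. The cubic part splits into two cases.

\emph{Case 3.1: $\phi_{\la_1}Q_0(\phi_{\la_2},\phi_{\la_3})$ with $\la_2\le\la_3$ and $\la_3\gtrsim\la$.} Then $\la_1\lesssim\la_3$, and the piece $|\om_2-\om_3|\sim\theta$ is in configuration (B) with $A=\theta^2/\la_1$. Choose
\[
\theta_*=\beta\theta\varrho,\qquad\varrho=\min\big((\la_2/\ell)^{1/2},(\la_2/\ell)^{1/4}\big).
\]
This is admissible because $\la_1\la\lesssim\ell\la_3$. We have
\[
\mathcal R\lesssim\beta^{-3/4}\theta^{1/2}\varrho^{-3/4}\frac{G_1G_2}{\la_1},\qquad\frac{A}{\la_2\theta^2}=\frac1{\la_1\la_2}.
\]
Insert \eqref{EGM} with $\theta_0=1$, and use $\theta_*\le\beta\theta(\la_2/\ell)^{1/4}$ in $\mathcal E$. Every term in Lemma \ref{quart} is then at most
\begin{equation}\label{wm}
\theta^{1/8}\frac\ell{\la_1}(\ell\la_2)^{1/8}\jb\ell\jb{\la_2}\,e_{\la_1}e_{\la_2}e_{\la_3}\,\la H\,Z .
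\end{equation}
If $\la_3\gg\la$, then $\la_1\sim\la_3$ or $\la_2\sim\la_3$. As $9/8<s_0$, the sum of \eqref{wm} over all parameters is $\lesssim\ep^2\la He_\la Z$.

\emph{Case 3.2: $\phi_{\la_3}Q_0(\phi_{\la_1},\phi_{\la_2})$ with $\la_1,\la_2\ll\la_3\sim\la$.} Decompose and label as in Case 2.2, with $\theta_0=1$ and $t_0=0$. We are in configuration (A) with $A=\theta^2/\la$, and we take $\theta_*=\beta\theta r^{1/2}\le\beta\theta\varrho$. Since $(\la_1/\la)r^{-3/8}\lesssim\varrho^{-3/4}$ and $\la\ge\la_1$, all the terms are again bounded by \eqref{wm}. \qed

\subsection{The bound on $\Phi$}
We have $\frac d{dt}\|\Phi_\la\|_2^2=2\operatorname{Re}\int F_{P_\la}\cdot\overline{\Phi_\la}$. Apply Proposition \ref{key} with $H=1/\la$, $\beta=1$ and $w=\overline{\Phi_\la}$. By Lemma \ref{eq}, $Z\lesssim e_\la$. Hence
\begin{equation}\label{Phi}
\|\Phi_\la\|_{L^\infty L^2}\lesssim(C_0^{-1}+\ep^{1/2})e_\la .
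\end{equation}
Together with Lemma \ref{uen} and \eqref{basic}, this improves \eqref{H1}.

\section{Bounds on the interaction norm}

In this section we improve \eqref{H2}, which completes the proof of Proposition \ref{boot}.

\emph{Step 1: The weight.} Let $g_0$ be an odd smooth function with $g_0'\ge0$, supported in $(-\frac12,\frac12)$, and $g_0'>0$ on $[-\frac14,\frac14]$. Let $\rho\approx\jb x^{-10}$ have spectrum in a small ball. (Convolve $\jb x^{-10}$ with a nonnegative band-limited Schwartz function.) For a unit vector $\mathbf e$ and $R>0$ put
\[
g(x)=\Big[\rho*g_0\Big(\frac{\mathbf e\cdot x}{\jb x}\Big)\Big]\Big(\frac xR\Big),\qquad W=\mathbf e\cdot\nab g .
\]
Where $|\mathbf e\cdot x|\le\jb x/2$, the gradient of $\mathbf e\cdot x/\jb x$ has length at most $\jb x^{-1}$, and its $\mathbf e$-component is at least $\frac34\jb x^{-1}$. Therefore $g$ is bounded, its spectrum lies in $|\xi|\le c/R$, $W$ is $R$-temperate, and
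\begin{equation}\label{W}
|\nab g|\le2W\lesssim(R+|x|)^{-1},\qquad W\gtrsim R^{-1}\ \text{ on }|x|\le R .
\end{equation}

\emph{Step 2: The functional.} Fix $\la,\la',z$, the two signs, a small $\alpha$, and $R\ge1/(\alpha\min(\la,\la'))$. Let $\ka$ range over caps of radius $\alpha$ with centres $\om_\ka$, and let $\sum P_\ka^2=1$. Write $\ka\sim\ka'$ if $C_1\alpha/4\le|\om_\ka-\om_{\ka'}|\le8C_1\alpha$, where $C_1$ is a large absolute constant. For such a pair, define $g$ and $W$ with $\mathbf e$ in the direction of $\om_{\ka'}-\om_\ka$. Put
\begin{gather*}
v_\ka=e_\la^{-1}P_\ka\Phi_\la,\qquad v'_{\ka'}=e_{\la'}^{-1}T_zP_{\ka'}\Phi_{\la'},\\
\Gamma_\ka=\sum_{\ka'\sim\ka}g*|v'_{\ka'}|^2,\qquad W_\ka=\sum_{\ka'\sim\ka}W*|v'_{\ka'}|^2,\\
\mathcal M(t)=\sum_\ka\int\Gamma_\ka|v_\ka|^2dx,\qquad\mathcal X^2=\alpha\sum_\ka\int_{t_0}^T\!\!\int W_\ka|v_\ka|^2dx\,dt .
\end{gather*}
With $\Theta=1+|z|_*/R$ and $B^2=\alpha^{-3/2}\jb{1/R}^{1/3}$, we shall prove
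\begin{equation}\label{mor}
\mathcal X^2\lesssim(C_0^{-1}+\ep^{1/2})B^2\Theta .
\end{equation}

Let $H=(\la\alpha)^{-1}\le R$. Near the cap $\ka$ we have $\tau=\om_\ka\cdot\xi+h_\ka(\xi)$, where $h_\ka$ is real and $(\la\alpha^2)^{-1}h_\ka$ is $H$-regular. Hence
\[
\p_tv_\ka=(\om_\ka-U)\cdot\nab v_\ka+ih_\ka(D)v_\ka+F_\ka,
\]
where $F=e_\la^{-1}F_K$ and $K=(P_\ka P_\la)_\ka$. There is a similar equation for $v'$, with translated $U'$ and $F'$. By Lemma \ref{loc} and \eqref{W}, the commutator $[h_\ka(D),\Gamma_\ka]$ obeys the same weighted $L^2$ bounds as multiplication by $\la\alpha^2HW_\ka=\alpha W_\ka$. Consequently
\begin{align*}
\frac{d\mathcal M}{dt}={}&\sum_{\ka\sim\ka'}\iint\Big[\big(\om_{\ka'}-\om_\ka+U(x)-U'(y)\big)\cdot\nab g+O(\alpha W)\Big](x-y)\,|v_\ka(x)|^2|v'_{\ka'}(y)|^2dx\,dy\\
&+2\operatorname{Re}\int F\cdot w+2\operatorname{Re}\int F'\cdot w' .
\end{align*}
Here $w_\ka=\Gamma_\ka\overline{v_\ka}$, and $w'$ is defined symmetrically. The constant in $O(\alpha W)$ does not depend on $C_1$. We fix $C_1$ so that this term is dominated by $(\om_{\ka'}-\om_\ka)\cdot\nab g\ge C_1\alpha W/4$.

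By \eqref{holder} and \eqref{W},
\begin{equation}\label{du}
\Big\|\sup_{x,y}W(x-y)\big(|U(x)-U'(y)|^2+|u(x)-U'(y)|^2\big)\Big\|_{L^1_t}\lesssim\ep^2\Theta .
\end{equation}
We use $|U-U'|\le c\alpha+C\alpha^{-1}|U-U'|^2$, and bound $\mathcal M$ by \eqref{Phi}. This gives
\begin{equation}\label{mor1}
\mathcal X^2\lesssim(C_0^{-1}+\ep^{1/2})^4+\ep^2\alpha^{-1}\Theta+\Big|\iint F\cdot w\Big|+\Big|\iint F'\cdot w'\Big| .
\end{equation}
We estimate the term with $w$. The other is treated identically after undoing the translation.

\emph{Step 3: We prove $\|w\|_{S(H)}\lesssim\Theta^{1/2}$.} We have $|w_\ka|\lesssim|v_\ka|$, and $w_\ka$ has its directions in the doubled cap. So only $J_{\theta,R'}(f,w)$ needs attention, where $f=T_{z'}\Phi_{\la''}$ and $R'\ge H$.

Suppose $\theta\gg\alpha$. In the term with $w_\ka$ we may restrict $f$ to directions at distance $\gtrsim\theta$ from $\ka$, and then remove $\chi_\theta$ by Lemma \ref{loc}. The bound follows from $|w_\ka|\lesssim|v_\ka|$, \eqref{sep} and \eqref{H2}.

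Suppose $\theta\lesssim\alpha$, and let $r=(\la\theta)^{-1}\le R'$. Commute $\chi_\theta(D_x,D_y)$ with $\Gamma_\ka(y)$. The term with $\Gamma_\ka$ outside is bounded by \eqref{H2}. For the commutator, \eqref{W} gives
\[
|g(x+h)-g(x)|\lesssim\jb{h/r}\frac r{r+R+|x|}.
\]
We view $\chi_\theta$ as an $r$-regular multiplier in $y$ with values in operators on $L^2_x$. By Lemma \ref{loc}, \eqref{sep} and \eqref{H2}, the squared $L^2_{t,x,y}$ norm of the commutator term is at most a constant times
\[
e_{\la''}^2\frac{r^2}{(r+R)^2}\sum_{\ka\sim\ka'}\iint|v'_{\ka'}|_{r+R}^2|v_\ka|^2\lesssim e_{\la''}^2\,r\alpha^{-5/2}\jb{1/r}^{1/3}\Theta\lesssim e_{\la''}^2\,\Xi(\theta,R',z')^2\,\Theta .
\]

\emph{Step 4: The bound on $\LL w$.} We have
\[
\LL w_\ka=\Gamma_\ka\overline{\LL v_\ka}+(D_t\Gamma_\ka-\om_\ka\cdot\nab\Gamma_\ka)\overline{v_\ka}-i[\tilde h_\ka(D),\Gamma_\ka]\overline{v_\ka},
\]
where $\tilde h_\ka$ is the analogue of $h_\ka$ for the opposite sign. The computation in Step 2 shows that
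\[
|D_t\Gamma_\ka-\om_\ka\cdot\nab\Gamma_\ka|(x)\lesssim\alpha W_\ka(x)+\sum_{\ka'\sim\ka}\int W(x-y)|u(x)-U'(y)|\,|v'_{\ka'}(y)|^2dy+\|F'(t)\|_2 .
\]
The terms containing $\LL v$ and $F'$ are $O(\alpha^{-1})$ in $L^{4/3}L^2$ by Lemma \ref{eq}. For the others we use $W\lesssim1/R$ and \eqref{du}. Their squared $L^2L^2$ norm is $\lesssim R^{-1}(\alpha\mathcal X^2+\Theta)$. Thus
\[
Y\lesssim\alpha^{-1}\Theta^{1/2}+R^{-1/2}(\alpha^{1/2}\mathcal X+\Theta^{1/2}).
\]

\emph{Step 5: Conclusion.} Apply Proposition \ref{key} with $\beta=\alpha^{1/2}\jb{1/R}^{-1/3}$. We have
\[
\alpha^{-1}\beta^{-3/4}=\alpha^{-11/8}\jb{1/R}^{1/4}\le B^2,\qquad\alpha^{-2}\beta\le B^2,\qquad\alpha^{-1/2}\beta R^{-1/2}\le\jb{1/R}^{1/6}.
\]
Therefore $|\iint F\cdot w|\lesssim\ep(B^2\Theta+B\mathcal X)$. Since $\mathcal X$ is finite, \eqref{mor1} implies \eqref{mor}.

By \eqref{W} and \eqref{mor}, the integral of $\sum_{\ka\sim\ka'}|v_\ka(x)|^2|v'_{\ka'}(y)|^2$ over time and over $|x-y|\le R$ is
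\[
\lesssim R\alpha^{-1}\mathcal X^2\lesssim(C_0^{-1}+\ep^{1/2})\,\Xi(\alpha,R,z)^2 .
\]
Use this with $2^jR$ in place of $R$, multiply by $4^{-j}$, and sum over $j\ge0$. We get the same bound with the weight $\jb{(x-y)/R}^{-2}$.

Finally, decompose $\chi_\theta$ into dyadic shells $|\om-\om'|\sim\theta'\ge\theta$. By Lemma \ref{loc}, each shell is controlled by the sum just estimated, with $\alpha=\theta'/C_1$ and with $C_1R$ in place of $R$. The sum over $\theta'$ is geometric, so
\[
J_{\theta,R}(T_z\Phi_{\la'},\Phi_\la)\lesssim(C_0^{-1}+\ep^{1/2})^{1/2}e_\la e_{\la'}\Xi(\theta,R,z).
\]
Choosing $C_0$ large and then $\ep$ small proves Proposition \ref{boot}. \qed

\section{Proof of the main theorem}

\subsection{Smooth data}
Let $\V_0\in H^\infty$, and put $\mathsf E_j=\|(u,\nab\phi,\psi)\|_{H^j}^2$. While $\|\phi\|_\infty$ is small, the standard commutator and Gagliardo--Nirenberg inequalities give, for integers $j\ge3$,
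\begin{equation}\label{cont}
\frac d{dt}\mathsf E_j+c\|\nab u\|_{H^j}^2\lesssim_j\big(1+\|\nab u\|_\infty+\|(u,\nab\phi,\psi)\|_\infty^2\big)\mathsf E_j .
\end{equation}
The Friedrichs method with \eqref{cont} gives a local $H^\infty$ solution; compare \cite{JL,HJLZ}. It continues as long as $\|\phi\|_\infty$ stays small and the coefficient in \eqref{cont} is integrable.

The best constants in \eqref{H1} and \eqref{H2} depend continuously on $T$. Indeed, $e_\la\gtrsim\jb\la^{-k-1}$ for nonzero data, $\Xi^2\gtrsim1/\min(\la,\la')$, and the solution is continuous in every $H^j$. These constants are less than $1/2$ for small $T$. By Proposition \ref{boot}, \eqref{H1} and \eqref{H2} hold throughout the life span. By \eqref{X} and Lemma \ref{ustr}, the coefficient in \eqref{cont} is then integrable on bounded intervals. So the solution is global. The estimates of Theorem \ref{main} follow from \eqref{basic}, \eqref{env}, \eqref{H1}, \eqref{moser} and \eqref{X}.

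These solutions also satisfy $\|\Pi\|_{L^4}\lesssim\ep$. In the product $\Phi f$, the terms in which $f$ has comparable or higher frequency are bounded on $H^{1/2}$ by $\|\Phi\|_\infty$. For $1\le\mu\ll\la$, with $f_1$ standing for $f_{\le1}$, we use $\|\Phi_\la f_\mu\|_2\lesssim\mu^{3/2}\mm_{1/\mu}(\Phi_\la)\|f_\mu\|_2$. By Lemma \ref{L4},
\[
\sum_{1\le\mu\ll\la}(\la/\mu)^{1/2}\mu^{3/2}\|\mm_{1/\mu}(\Phi_\la)\|_{L^4}\lesssim\sum_{\la\ge1}\la^{4/3}e_\la\lesssim\ep .
\]
The same applies to $\nab\phi$ and $\psi$. Smooth functions of $\phi$ are bounded multipliers on $H^{1/2}$, since $\phi\in L^\infty$ and $\nab\phi\in L^3$. This proves the claim.

\subsection{Differences}
Take two solutions in the class of Theorem \ref{main}, on an interval where $\|\phi\|_\infty+\|\nab\phi\|_3$ is small for both. Denote their differences by $\delta u,\delta\phi,\delta\psi$, and put
\[
\mathsf D=\|\delta u\|_{H^{-1/2}}^2+\|\delta\psi\|_{H^{-1/2}}^2+\|\delta\phi\|_{H^{1/2}}^2 .
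\]
Below, norms of undifferenced quantities are summed over the two solutions. The terms in the difference equations are estimated as follows.
\begin{itemize}
\item Transport by $u$ on $H^{\pm1/2}$ costs $\|\nab u\|_\infty$ \cite[Chapter 3]{BCD}.
\item The terms $\delta u\cdot\nab\phi$ in $H^{1/2}$ and $\dv(\psi\,\delta u)$ in $H^{-1/2}$ are $O(\Pi\|\delta u\|_{H^{1/2}})$.
\item By duality, products of $\nab\phi$ or $\psi$ with $\nab\delta\phi$ or $\delta\psi$ are $O(\Pi\mathsf D^{1/2})$ in $H^{-1/2}$.
\item The term $a(\phi)\nab\delta u$ is absorbed by the dissipation.
\item The remaining terms contain an undifferentiated $\delta\phi\in L^3$ or $\delta u\in L^2$. They are estimated in $L^{3/2}\subset H^{-1/2}$.
\end{itemize}
It follows that
\begin{equation}\label{diff}
\frac d{dt}\mathsf D+c\|\nab\delta u\|_{H^{-1/2}}^2\lesssim\big(1+\|\nab u\|_\infty+\Pi^2+\|\nab u\|_3^2+\|u\|_6^4\big)\mathsf D .
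\end{equation}
The coefficient is locally integrable. By continuity in time, any solution in the class satisfies the smallness condition near a time at which it agrees with a small solution. So \eqref{diff} gives uniqueness.

\subsection{General data}
Approximate $(u_0,\phi_0,\psi_0)$ by $P_{\le n}(u_0,\phi_0,\psi_0)$. The proof of Proposition \ref{boot} uses the data only through the bounds $\|u_\la(0)\|_2+\|\Phi_\la(0)\|_2\lesssim e_\la/C_0$ and their low-frequency $L^2$ norm. So the smooth global solutions obtained in this way all obey \eqref{H1} with the envelope of $\V_0$.

By \eqref{diff} they converge in the norm $\mathsf D^{1/2}$, locally uniformly in time. The common envelope upgrades this to convergence of $\V$ in $C_{loc}H^k$. The limit solves \eqref{EL} and inherits all the bounds, including \eqref{class}. This proves Theorem \ref{main}. \qed

\end{document}
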